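\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\<{\langle}
\def\>{\rangle}
\def\geqs{\geqslant}
\def\leqs{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\w{\omega}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\PP{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\BB{\mathscr B}
\def\FF{\mathscr F}
\def\GG{\mathscr G}
\def\HH{\mathscr H}
\def\MM{\mathscr M}
\def\NN{\mathscr N}
\def\RR{\mathscr R}

\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\begin{document}
\title{Existence of Harmonic Vector Fields on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmonic vector fields are the critical points of energy when the tangent bundle carries one of the generalised Cheeger-Gromoll metrics $h_{p,q}$. It is shown that a closed oriented Riemannian surface has a non-trivial harmonic vector field if and only if it is not a sphere of non-negative curvature. In genus two or more there are $(3/2,q)$-harmonic fields of arbitrarily large energy, for every metric and every $q>0$. In all higher dimensions, every closed Riemannian manifold $M$ acquires a harmonic vector field with exactly $|\chi(M)|$ zeros after a conformal change of metric that is arbitrarily small in H\"older norm.
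\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian $n$-manifold. The only vector fields on $M$ that are critical for $\int|\nabla\s|^2$ are the parallel ones. Restricting to unit fields produces a substantial theory \cite{Wie}, but one that is empty unless $\chi(M)=0$. With the stated aim of removing this topological restriction, Benyounes, Loubeau and Wood \cite{BLW1} introduced the {\sl generalised Cheeger-Gromoll metrics\/} $h_{p,q}$ on $TM$, for $p,q\in\R$. The corresponding vertical energy of a vector field $\s$ is:
\begin{equation}
E_{p,q}(\s)=\frac12\int_M(1+|\s|^2)^{-p}\bigl(|\nabla\s|^2+q\,|\nabla F|^2\bigr),
\qquad F=\tfrac12|\s|^2.
\label{energy}
\end{equation}
By \cite[Theorem 3.6]{BLW1} its $L^2$-gradient is $(1+|\s|^2)^{-p-1}\tau_{p,q}(\s)$, where:
\begin{equation}
\begin{split}
\tau_{p,q}(\s)&=(1+|\s|^2)\nabla^*\nabla\s+2p\,\nabla_{\nabla F}\s-p\,|\nabla\s|^2\s \\
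&\qquad+q\bigl(p\,|\nabla F|^2+(1+|\s|^2)\Delta F\bigr)\s,
\end{split}
\label{tension}
\end{equation}
and $\Delta=-\Div\nabla$. A smooth solution of $\tau_{p,q}(\s)=0$ is called {\sl $(p,q)$-harmonic,} or just {\sl harmonic\/} when the parameters are left unspecified. It is {\sl non-trivial\/} if it does not vanish identically.

The first question raised by this definition is which manifolds possess a non-trivial harmonic vector field. Up to now it has been approached through explicit solutions. Harmonic conformal gradient, Killing and quadratic gradient fields on simply-connected space forms were classified in \cite{BLW1,BLW2,BLW3}, and pseudo-Riemannian analogues appear in \cite{FW}. On $2$-tori there are solutions of constant length \cite{Wie,BLT}. None of the candidates examined on the round $2$-sphere is harmonic; in particular no non-trivial conformal field is \cite{BLW3}. The compact examples with zeros in \cite{BLW1,BLW2,BLW3} all live on round spheres, and all have $q<0$, in which case $h_{p,q}$ changes signature. We know of no existence theorem for $\chi(M)\neq0$ that does not rely on symmetry, and of no example on a closed surface with $\chi(M)\neq0$. The difficulty is that the space of vector fields is contractible, and the zero section is already a critical point.

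In this paper we settle the question for oriented surfaces, with arbitrary metric. The answer (Theorem \ref{thmclass}) depends on curvature as well as topology: {\it a closed oriented surface has a non-trivial harmonic vector field if and only if it is not a sphere of non-negative curvature.} We also show (Theorem \ref{thmhigh}) that there is no topological obstruction in any higher dimension: {\it if $n\geqs3$ then every metric on $M$ is a uniform limit of conformal metrics that carry a harmonic vector field with exactly $|\chi(M)|$ zeros.} All the fields constructed have $p=3/2$ and $q>0$, so that $h_{p,q}$ is a complete Riemannian metric.

In Section \ref{secsurf} we rule out spheres of non-negative curvature, for all $(p,q)$, by the maximum principle. In Section \ref{secminimax} we show that when $p=3/2$ and $q>0$ the heat flow on a surface with $\chi(M)\neq0$ never becomes singular, and deduce a minimax principle. To apply it we need families of vector fields that cannot be contracted without raising their energy. Section \ref{secconc} supplies the topology for this. Suitable fields of nearly minimal energy for their size resemble holomorphic sections, and their vortices define a map to a covering space of a symmetric product of $M$. In Section \ref{secgenus} the self-intersection of the canonical linear system in that space yields infinitely many critical values, when the genus is at least two (Theorem \ref{thmgenus}). This includes all oriented compact hyperbolic space forms of dimension two. In Section \ref{secsphere} we show that on a sphere a single point of negative curvature creates an energy barrier (Theorem \ref{thmsphere}). The barrier is detected by the Weitzenb\"ock formula for the spinor $\s^{-1/2}$, and it is here that the precise value $p=3/2$ matters. Finally, Section \ref{sechigh} treats higher dimensions by a different method, in which a rapidly oscillating conformal factor acts on vector fields like a potential.

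A device common to all these arguments is the polar decomposition $\s=ru$, with $r=|\s|$, away from the zeros of $\s$. The density of \eqref{energy} becomes:
$$
e=\tfrac12\bigl(a\,|dr|^2+f^2|\nabla u|^2\bigr),
\qquad
a=\frac{1+qr^2}{(1+r^2)^{p}},
\qquad
f=\frac{r}{(1+r^2)^{p/2}}.
$$
Varying $r$ alone gives the radial part of \eqref{tension}:
\begin{equation}
\<\tau_{p,q}(\s),u\>
=(1+r^2)^{p+1}\bigl(a\,\Delta r-\tfrac12a_r|dr|^2\bigr)
+r\bigl(1-(p-1)r^2\bigr)|\nabla u|^2,
\label{radial}
\end{equation}
where $a_r=da/dr$. As long as $a>0$ we may use three further radial coordinates on the fibre, measuring length, area and conformal modulus:
$$
ds=\sqrt a\,dr,
\qquad
d\mu=f\,ds,
\qquad
d\ell=ds/f.
$$
They are normalised so that $s$, $\mu$ and $\ell-\log r$ vanish at $r=0$; the last two are smooth functions of $r^2$. The same letters denote the resulting functions on $M$, and $f'=df/ds$. Note that $a\,\Delta r-\frac12a_r|dr|^2=\sqrt a\,\Delta s$, so the vanishing of \eqref{radial} reads:
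\begin{equation}
\Delta s+ff'\,|\nabla u|^2=0.
\label{radials}
\end{equation}

\section{Vector Fields on Surfaces}\label{secsurf}

Until Section \ref{sechigh}, $M$ is an oriented surface, with Gauss curvature $K$, area form $dA$ and complex structure $J$. Let $L$ be $TM$, regarded as a Hermitian line bundle with $i=J$ if $\chi(M)\geqs0$, and $i=-J$ if $\chi(M)<0$. Put $\kappa=K$ or $\kappa=-K$ accordingly. The Levi-Civita connection makes $L$ a holomorphic line bundle of degree $N=|\chi(M)|$, which is the canonical bundle when $\chi(M)<0$. Away from the zeros of $\s=ru$ define a real $1$-form $\w$ by $\nabla u=i\w u$. Then:
$$
d\w=-\kappa\,dA,
\qquad
\textstyle\int_M\kappa=2\pi N.
$$
The form $f^2\w$ is smooth on $M$. Varying the phase of $\s$ shows that a harmonic field satisfies:
\begin{equation}
d{*}(f^2\w)=0.
\label{angular}
\end{equation}
Where $\s\neq0$, harmonicity is equivalent to \eqref{angular} and the vanishing of \eqref{radial}.

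This disposes of the torus, as in \cite{Wie,BLT}. Multiplying a unit field $u$ by $e^{i\theta}$ adds $d\theta$ to $\w$, so we can make $\w$ coclosed. Then $\sqrt2\,u$ is $(3/2,q)$-harmonic for all $q$.

\begin{prop}\label{propnon}
If $M$ is a sphere with $K\geqs0$ then every harmonic vector field on $M$ is trivial.
\end{prop}

\begin{proof}
Let $\s$ be $(p,q)$-harmonic, and note that $\s$ has a zero. By \eqref{angular} there is a smooth function $\psi$ on $M$ with $f^2\w=*d\psi$. Thus $\Div(f^{-2}\nabla\psi)=-K$ where $r>0$. Where also $a>0$, this equation and \eqref{radials} give:
\begin{equation}
-\Delta\psi=2f'f^{-2}\<d\mu,d\psi\>-Kf^2,
\qquad
-\Delta\mu=f'f^{-2}\bigl(|d\mu|^2+|d\psi|^2\bigr).
\label{mupsi}
\end{equation}
Hence $\b=\mu-\psi$ satisfies:
\begin{equation}
-\Delta\b=f'f^{-2}|d\b|^2+Kf^2.
\label{betaeqn}
\end{equation}
We claim that $\b$ is defined and $C^2$ on all of $M$, and that for some constant $C$:
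\begin{equation}
-\Delta\b\geqs Kf^2-C|d\b|.
\label{betaineq}
\end{equation}
Since $f'>0$ for small $r$, \eqref{betaineq} holds near the zeros of $\s$: by \eqref{betaeqn} and continuity on the closure of $\{r>0\}$, and trivially elsewhere. So the claim is clear unless $q<0$ and $r$ attains the value $r_1=1/\sqrt{-q}$ at which $a$ vanishes. Suppose that it does.

If $p+q\leqs1$ then $f'>0$ for $r<r_1$, so $\mu$ is subharmonic on $\{r<r_1\}$ by \eqref{mupsi}. Take a disc in this set whose boundary meets $\{r=r_1\}$. At a point of contact $\mu$ exceeds all its values in the open disc, while $d\mu=f\sqrt a\,dr=0$. This contradicts Hopf's boundary lemma.

Hence $p+q>1$, so $1-(p-1)r^2<0$ for $r\geqs r_1$. On $\{r>r_1\}$ we have $a<0$, and \eqref{radial} gives $-\Delta r\geqs-C|dr|^2$ locally. Since $r$ is not constant, the strong maximum principle shows that $w=r_1-r\geqs0$ everywhere. Near $\{w=0\}$ we therefore have $|dw|^2\leqs Cw$, and then $|\w|^2\leqs Cw$ by \eqref{radial}. Now $\mu(r_1)-\mu$ is $w^{3/2}$ times a smooth function of $w$. So $\mu$ is $C^2$, with $|d\mu|\leqs Cw$ and $|\nabla d\mu|\leqs C\sqrt w$. It follows that $|d\b|\leqs C\sqrt w$, whereas $|f'|\leqs C/\sqrt w$. This gives \eqref{betaineq} where $w>0$. Where $w=0$ we have $\Delta\mu=0$ and $df=0$, so $-\Delta\b=Kf^2$. The claim is proved.

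By the strong maximum principle $\b$ is constant. Then \eqref{betaineq} shows that $\s$ vanishes on the non-empty open set $\{K>0\}$. Moreover $d\b=0$ says that $\w=*d\ell$, which means that $e^\ell u$ is a holomorphic section of $L$ near the zero set of $\s$. The interior of the zero set is therefore closed, so $\s=0$.
\end{proof}

From now on $p=3/2$ and $q\geqs0$, and we write $E$ for $E_{3/2,q}$. Define the {\sl defect\/} of $\s$:
$$
\hat E(\s)=\textstyle\int_M\hat e,
\qquad
\hat e=\tfrac12f^2|\w-*d\ell|^2.
$$
We have:
\begin{equation}
(e-\hat e)\,dA=d\mu\wedge\w=d(\mu\w)+\kappa\mu\,dA.
\label{boglocal}
\end{equation}
Since $\mu\w$ is smooth on $M$, so is $\hat e$, and:
\begin{equation}
E(\s)=\hat E(\s)+\textstyle\int_M\kappa\mu.
\label{bog}
\end{equation}
This is a Bogomolny identity, of the kind familiar from gauged sigma models \cite{Sch}.

The formula $\Psi(e^\ell u)=ru$ defines an $S^1$-equivariant fibre-preserving diffeomorphism $\Psi$ of $L$, which is the identity if $q=0$. Given a real $1$-form $\eta$, we call a section $\xi$ {\sl $\eta$-holomorphic\/} if it is holomorphic for the connection $\nabla-i\eta$. In that case $\s=\Psi(\xi)$ satisfies:
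\begin{equation}
\w-*d\ell=\eta.
\label{etahol}
\end{equation}

\section{Minimax Fields}\label{secminimax}

In this section $\chi(M)\neq0$ and $q>0$. Let $\F$ denote the model fibre, namely the plane with metric $ds^2+f^2d\theta^2$. As $r\to\infty$:
\begin{equation}
s\sim2\sqrt{qr},
\qquad
f\sim\frac{2\sqrt q}{s},
\qquad
\ell\sim\frac{s^2}{4\sqrt q},
\qquad
\mu=2\sqrt q\,\log(1+s)+O(1).
\label{asymp}
\end{equation}
Furthermore $f'=(1-r^2/2)(1+r^2)^{-1}(1+qr^2)^{-1/2}$, so $f$ and $f'$ are bounded and $f'/f\to0$. In particular $\F$ is complete, has infinite area, and is conformally equivalent to $\C$.

We use the heat flow for sections \cite{Wood,LS}, which is the downward gradient flow of $E$ for the $L^2$-metric defined by $h_{3/2,q}$. In a local unitary frame of $L$, where $\nabla=d+i\Gamma$, a section is a map $z$ into $\F$ with $e=\frac12|dz+\Gamma\otimes X|^2$. Here $X=\partial_\theta$, which is bounded together with its covariant derivative. The flow is:
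\begin{equation}
\partial_tz=\trace\nabla dz+2\,\nabla_{dz(\Gamma^\sharp)}X+(\Div\Gamma^\sharp)X+|\Gamma|^2\nabla_XX.
\label{flow}
\end{equation}
This is a semilinear parabolic system. It has unique short-time solutions, which depend continuously on the initial field, and continue for as long as $\s_t$ and $\nabla\s_t$ stay bounded. The flow commutes with the action of $S^1$ on $L$, and $dE/dt=-\int|\partial_tz|^2$. The next proof adapts the usual blow-up analysis for harmonic maps of surfaces (cf.\ \cite{Str}).

\begin{lemma}\label{lemflow}
Every solution $\s_t$ exists for all $t\geqs0$, and there is a $(3/2,q)$-harmonic field whose energy is $\lim_{t\to\infty}E(\s_t)$.
\end{lemma}

\begin{proof}
Suppose $e$ is unbounded on the maximal interval of existence. Choose $(x_k,t_k)$ such that:
$$
\rho_k^{-2}=e(x_k,t_k)=\max_{M\times[0,t_k]}e\to\infty.
$$
We may assume that $x_k$ converges. In an isothermal chart and unitary frame near its limit put $z_k(x,t)=z(x_k+\rho_kx,\,t_k+\rho_k^2t)$, for $t\leqs0$. On each bounded cylinder $|dz_k|$ is bounded. Also $\iint|\partial_tz_k|^2\to0$ there, because this integral is scale-invariant, the total dissipation is finite, and the original time intervals shrink. Averaging over discs, these two facts show that $z_k$ has uniformly bounded oscillation on each bounded cylinder.

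Pass to a subsequence along which $z_k(0,0)=(s_k,\theta_k)$ either converges or tends to infinity. In the first case use Cartesian coordinates on $\F$. In the second, lift $z_k$ to the universal cover of the punctured fibre, with coordinates $(s-s_k,\,f(s_k)(\theta-\theta_k))$. Since $f'/f\to0$, the metric in these coordinates converges locally in $C^1$ to the Euclidean one. In both cases \eqref{flow} shows that $z_k$ solves a heat equation with locally bounded right hand side, in which the terms involving $\Gamma$ tend to zero. By interior parabolic estimates a subsequence converges locally uniformly, together with its first spatial derivatives.

The limit is independent of time. It is a non-constant harmonic map of finite energy from $\C$ to $\F$, or to the Euclidean plane. Its Hopf differential is holomorphic and integrable, hence zero, so the map is holomorphic or antiholomorphic. By Picard's theorem it omits at most one point. Its image therefore has infinite area, which is incompatible with finite energy.

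Thus $e$ is bounded. Since each $\s_t$ has a zero, $s$ is bounded, hence so are $\s_t$ and $\nabla\s_t$. The flow therefore exists for all time, with uniform bounds on all derivatives. Along a sequence $t\to\infty$ on which $dE/dt\to0$ it subconverges smoothly to a critical point.
\end{proof}

Let $V$ be the space of holomorphic sections of $L$, and $B\subset V$ its closed $L^2$-unit ball. By a {\sl family\/} we mean a continuous $S^1$-equivariant map from $B$ to the space of smooth vector fields. Note that every family sends $0$ to the zero section.

\begin{prop}\label{propminimax}
Let $\Sigma_0$ be a family with $E\circ\Sigma_0<c$ on $\partial B$. Suppose every family that agrees with $\Sigma_0$ on $\partial B$ contains a field with $E\geqs c$. Then there is a $(3/2,q)$-harmonic field with $E\geqs c$.
\end{prop}

\begin{proof}
Let $\Phi_t$ be the flow, and put $B_t=\{\xi\in B:E(\Phi_t\Sigma_0(\xi))\geqs c\}$. These sets are compact and decreasing. Choose a continuous $S^1$-invariant function $\zeta\colon B\to[0,1]$ with $\zeta=0$ on $\partial B$ and $\zeta=1$ on $B_0$. The hypothesis, applied to the family $\xi\mapsto\Phi_{t\zeta(\xi)}\Sigma_0(\xi)$, shows that $B_t\neq\emptyset$. So some $\xi$ lies in every $B_t$, and we apply Lemma \ref{lemflow} to the flow line through $\Sigma_0(\xi)$.
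\end{proof}

\section{Concentrated Fields}\label{secconc}

Here $\chi(M)\neq0$ and $q\geqs0$, and all constants depend only on $(M,g)$. We associate a configuration of vortices to each field that is large outside a few small discs and has relatively small defect. Vorticity forms like the one below come from Ginzburg-Landau theory \cite{JS}, and the lattice constraint linking vortices on a surface to harmonic $1$-forms appears in the work of Ignat and Jerrard \cite{IJ}. The general strategy of detecting critical points through the topology of concentrated configurations is that of Bahri and Coron \cite{BC}.

Let $\HH$ be the space of real harmonic $1$-forms, $H$ the $L^2$-projection onto $\HH$, and $\Lambda\subset\HH$ the lattice of forms with periods in $2\pi\Z$. For each $\eta\in\Lambda$ choose $z_\eta\colon M\to S^1$ with $dz_\eta=i\eta z_\eta$, taking $z_0=1$. If $\xi\in V$ then $z_\eta\xi$ is $\eta$-holomorphic. Let $M^{(N)}$ be the compact complex manifold of effective divisors of degree $N$, and define:
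$$
\MM=\{(\eta,D)\in\HH\times M^{(N)}:
\text{$D$ is the divisor of an $\eta$-holomorphic section}\}.
$$
Twisting $L$ by $\eta$ identifies $\HH/\Lambda$ with $\mathrm{Pic}^N(M)$. Thus $\MM\to M^{(N)}$ is the pullback of the covering $\HH\to\mathrm{Pic}^N(M)$ by the Abel-Jacobi map. In particular $\MM$ is a complex manifold, on which $\Lambda$ acts with compact quotient. For each $\eta\in\Lambda$ it contains the projective space $\PP_\eta=\{\eta\}\times\PP(V)$.

Regarding divisors as measures, we embed $\MM$ in the normed space $\HH\times C^1(M)^*$. Being a compact manifold, $M^{(N)}$ is the image of a retraction $\varrho$ defined on a neighbourhood of it in $C^1(M)^*$. For $(\eta,y)$ near $\MM$, let $\RR(\eta,y)$ be the point of $\MM$ over $\varrho(y)$ whose first component is nearest to $\eta$. By $\Lambda$-periodicity $\RR$ is a continuous retraction of a uniform neighbourhood of $\MM$, and the distance by which it moves a point tends to zero uniformly with the distance of that point from $\MM$.

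Fix a smooth function $\vartheta_0$ that equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$, with $0\leqs\vartheta_0'\leqs3$. Given a {\sl level\/} $m>0$ and a vector field $\s$, put $\vartheta=\vartheta_0(\mu/m)$ and define the {\sl vorticity:}
\begin{equation}
\Omega=d(\vartheta\w)+\kappa\,dA
=\bigl(m^{-1}\vartheta_0'(\mu/m)(e-\hat e)+(1-\vartheta)\kappa\bigr)dA,
\label{vort}
\end{equation}
where we have used \eqref{boglocal}. Then $\int\Omega=2\pi N$. More generally, if $\mu\geqs m$ on the boundary of a domain then the integral of $\Omega/2\pi$ over it is an integer, the total index there of $\s$ as a section of $L$. For fixed $m$ the following map is continuous and $S^1$-invariant:
$$
\Theta(\s)=\bigl(H(\vartheta\w),\,\Omega/2\pi\bigr).
$$
We say that $\s$ is {\sl $\e$-concentrated\/} (at level $m$) if $\hat E(\s)\leqs\e m$, and $\{\mu\leqs m\}$ is covered by finitely many open geodesic discs whose radii sum to at most $\e$. Two discs whose closures meet lie in a disc whose radius is the sum of theirs, so we may always assume that the closures are disjoint.

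\begin{lemma}\label{lemvort}
Let $\s$ be $\e$-concentrated, with $\e$ sufficiently small. Then the negative part of $\Omega$ has mass at most $C\e$, and $\Theta(\s)$ lies within $C\e$ of a point of $\MM$. If $\s=\Psi(\xi)$, where $\eta\in\HH$ and $\xi$ is $\eta$-holomorphic with divisor $D$, then this point may be taken to be $(\eta,D)$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{vort}, and implies $\int|\Omega|\leqs C$. The form $\Omega$ is supported in the discs, and its integral over the $j$-th disc is $2\pi N_j$ with $N_j\in\Z$. By the first assertion $N_j\geqs0$. If $x_j$ are the centres then $D=\sum N_jx_j$ belongs to $M^{(N)}$, and $\Omega/2\pi$ lies within $C\e$ of $D$ in $C^1(M)^*$.

Choose $\eta\in\HH$ and an $\eta$-holomorphic section $\xi$ with divisor $D$. The connection form of $\xi/|\xi|$ is $\w_\xi=\eta+*d\log|\xi|$. It is integrable, with $H\w_\xi=\eta$ and $d\w_\xi=2\pi D-\kappa\,dA$. Outside the discs $u=z\,\xi/|\xi|$, where the circle-valued function $z$ has degree zero around each disc. Extend $z$ smoothly to $M$, and write $dz=i\a z$. Then $H\a\in\Lambda$, and the form:
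$$
\b=\vartheta\w-\w_\xi-\a
$$
is supported in the closed discs, with $d\b=\Omega-2\pi D$. Let $h\in\HH$ have unit norm. Near the $j$-th disc write $h=dh_j$ with $h_j(x_j)=0$, so that $|h_j|\leqs C\e$ on the disc. Integration by parts gives $|\int h\wedge\b|\leqs C\e$. Therefore $H(\vartheta\w)$ lies within $C\e$ of $\eta+H\a$, and $(\eta+H\a,D)\in\MM$.

In the special case the zeros of the given $\xi$ lie in the discs, $N_j$ of them in the $j$-th. The same argument then applies to its divisor, with $z=1$.
\end{proof}

For small $\e$ we thus have a continuous $S^1$-invariant map $\Pi=\RR\circ\Theta$ from the $\e$-concentrated fields to $\MM$. The following criterion will provide the discs.

\begin{lemma}\label{lemdiscs}
Let $0<s_1<s_2$, let $A$ be the area of $\{s<s_2\}$, and put $\lambda=\sqrt{2AE(\s)}/(s_2-s_1)$. If $A$ and $\lambda$ are sufficiently small then $\{s\leqs s_1\}$ is covered by finitely many open discs whose radii sum to at most $\lambda$.
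\end{lemma}

\begin{proof}
Since $|ds|^2\leqs2e$, the coarea formula and Sard's theorem provide a regular value $t\in(s_1,s_2)$ such that $\{s=t\}$ has length at most $\lambda$. Cover each component of this curve by a disc whose radius is its length, and merge discs until their closures are disjoint. The complement of the discs is connected, misses $\{s=t\}$, and has area greater than $A$. It therefore lies in $\{s>t\}$.
\end{proof}

\begin{prop}\label{proplink}
Let $\eta\in\Lambda$ and $R>0$, and let $\Sigma$ be a family with $\Sigma(\xi)=\Psi(Rz_\eta\xi)$ on $\partial B$. Let $\varphi$ be a continuous $S^1$-invariant function on the space of vector fields, and let $t_1<t_2$ satisfy $\varphi(0)\leqs t_1$ and $\varphi\circ\Sigma\geqs t_2$ on $\partial B$. Suppose that all members of $\Sigma$ with $\varphi>t_1$ are $\e$-concentrated at the same level, with $\e$ sufficiently small. Let $Z=\PP_\eta$ if $\chi(M)<0$, and let $Z$ be any single point of $\MM$ if $M$ is a sphere. Then some member $\s$ of $\Sigma$ satisfies:
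$$
t_1<\varphi(\s)<t_2,
\qquad
\Pi(\s)\in Z.
$$
\end{prop}

\begin{proof}
Approximate $\varphi\circ\Sigma$ uniformly by a smooth invariant function on $B$, and take a regular value near $(t_1+t_2)/2$. The corresponding superlevel set contains $\partial B$ but not $0$. Its quotient by $S^1$ is a compact oriented manifold with boundary $\PP(V)\sqcup Y$, on which $\Pi\circ\Sigma$ is defined, and $t_1<\varphi\circ\Sigma<t_2$ on $Y$. By Lemma \ref{lemvort} the restriction of $\Pi\circ\Sigma$ to $\PP(V)$ is uniformly close to the standard embedding onto $\PP_\eta$, hence homotopic to it. So $\Pi\circ\Sigma$ maps $Y$ to a cycle homologous to $\pm\PP_\eta$. It remains to check that the intersection number $\PP_\eta\cdot Z$ is non-zero.

For the sphere this is clear, since $\MM=M^{(2)}=\PP(V)$. If $M$ has genus $\gamma\geqs2$ then $N=2\gamma-2$, and $\PP(V)$ has complex dimension $\gamma-1=N/2$. By Macdonald \cite{Mac} the total Chern class of $M^{(N)}$ is:
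$$
(1+x)^{N-2\gamma+1}\textstyle\prod_{j=1}^{\gamma}(1+x-y_j),
$$
where $x$ is the class of the divisors containing a given point, and each $y_j$ is a product of two classes of degree one. On $\PP(V)$ the $y_j$ vanish and $x$ is the hyperplane class. The normal bundle of $\PP(V)$ therefore has total Chern class $(1+x)^{\gamma-1}(1+x)^{-\gamma}=(1+x)^{-1}$. Hence $\PP_\eta\cdot\PP_\eta=(-1)^{\gamma-1}$.
\end{proof}

\section{Fields on Surfaces of Higher Genus}\label{secgenus}

Let $\chi(M)<0$ and fix $q>0$. Constants may now depend on $q$. We measure the size of a vector field by the mean value $\bar s$ of $s$ over $M$. By the Poincar\'e inequality:
\begin{equation}
\textstyle\int_M(s-\bar s)^2\leqs CE(\s).
\label{poincare}
\end{equation}

\begin{lemma}\label{lemlog}
Put $b=4\pi N\sqrt q$. Every vector field with $\bar s\geqs2$ satisfies:
$$
|E-\hat E-b\log\bar s|\leqs C\bigl(1+\sqrt{E/\bar s}\,\bigr).
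$$
\end{lemma}

\begin{proof}
Let $y=(1+s)/(1+\bar s)$. By \eqref{bog} and \eqref{asymp} the left hand side is at most $C+C\int|\log y|$. Treating $y\geqs1/2$ and $y<1/2$ separately, we find:
$$
|\log y|\leqs2\bigl(1+\log(1+\bar s)\bigr)|y-1|\leqs C|s-\bar s|/\sqrt{\bar s}.
$$
Now apply \eqref{poincare}.
\end{proof}

We will take large holomorphic sections and twist them by rapidly turning phases. Because the fibre narrows at infinity, the twist costs only a bounded amount of energy. It cannot be undone throughout a family while the fields remain concentrated, and it becomes expensive as they shrink.

\begin{theorem}\label{thmgenus}
Let $M$ be a closed oriented surface of genus at least two, with any Riemannian metric. For every $q>0$ there exist $(3/2,q)$-harmonic vector fields on $M$ of arbitrarily large energy.
\end{theorem}

\begin{proof}
Fix a non-zero $\eta\in\Lambda$, and for large integers $k$ define the family:
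$$
\Sigma_k(\xi)=\Psi\bigl(e^{k^2}z_{k\eta}\,\xi\bigr).
$$
For $\xi\in\partial B$ the function $\log|\xi|$ is bounded above, and bounded in $L^1$, uniformly in $\xi$. Hence $\ell=k^2+\log|\xi|$ is at most $2k^2$, and is at least $k^2/2$ outside a set of area $C/k^2$. By \eqref{asymp} and \eqref{etahol} the fields $\Sigma_k(\xi)$ with $\xi\in\partial B$ therefore satisfy:
$$
c_0k\leqs\bar s\leqs Ck,
\qquad
\hat E=\tfrac12k^2\textstyle\int_Mf^2|\eta|^2\leqs C,
$$
with $c_0>0$. By Lemma \ref{lemlog} their energy is less than $c_k=b\log k+C_1$, for a suitable constant $C_1$. We show that if $k$ is large then every family that agrees with $\Sigma_k$ on $\partial B$ contains a field with $E\geqs c_k$. The theorem then follows from Proposition \ref{propminimax}.

Suppose $\Sigma$ is such a family with $E<c_k$ throughout. Let $0<\a<c_0/2$, to be chosen below. In what follows the constants are independent of $\a$ and $k$, but $k$ is taken large depending on $\a$. By Lemma \ref{lemlog}, every member of $\Sigma$ with $\bar s>\a k$ satisfies:
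\begin{equation}
\hat E\leqs C_2+b\log(1/\a).
\label{defectbound}
\end{equation}
Let $m$ be the value of $\mu$ at $s=\a k/4$, so that $m\to\infty$ with $k$. By \eqref{poincare} the set $\{s<\a k/2\}$ has area at most $Cc_k/(\a k)^2$. It follows from \eqref{defectbound} and Lemma \ref{lemdiscs} that all these members are $\e_k$-concentrated at level $m$, where $\e_k\to0$. Apply Proposition \ref{proplink} with $\varphi=\bar s$, followed by Lemma \ref{lemvort}. We obtain a member $\s$ with:
$$
\a k<\bar s<2\a k,
\qquad
\|H(\vartheta\w)-k\eta\|\leqs1.
$$

On the other hand $\vartheta$ is a function of $\ell$, so $\vartheta\,d\ell$ is exact and $H(\vartheta\,{*}d\ell)=0$. Furthermore $s\geqs1$ where $\vartheta\neq0$, so $\vartheta/f\leqs Cs$ by \eqref{asymp}. Therefore, using \eqref{poincare} and \eqref{defectbound}:
\begin{align*}
\|H(\vartheta\w)\|
&\leqs C\textstyle\int_M\vartheta\,|\w-*d\ell|
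\leqs C\,\hat E^{1/2}\,\|s\|_{L^2} \\
&\leqs C_3\,\a k\,\bigl(C_2+b\log(1/\a)\bigr)^{1/2}.
\end{align*}
Choose $\a$ so small that the last expression is less than $k\|\eta\|/2$. For large $k$ this is a contradiction.
\end{proof}

Energy is preserved by isometries of $M$, and by the circle action that generates the associate families of \cite{BLW3}. So Theorem \ref{thmgenus} produces infinitely many harmonic fields, no two of which are congruent or associate.

\section{Fields on Two-Dimensional Spheres}\label{secsphere}

Now let $M$ be a sphere, and suppose $K(x_0)<0$. There are no harmonic $1$-forms with which to twist, so the barrier has to come from curvature. We find it for $q=0$, and then increase $q$. When $q=0$:
$$
\mu=1-\nu,
\qquad
f^2=\nu(1-\nu^2),
\qquad\text{where }\nu=(1+r^2)^{-1/2},
$$
and \eqref{bog} becomes:
\begin{equation}
E(\s)-4\pi=\hat E(\s)-\textstyle\int_MK\nu.
\label{bogsphere}
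\end{equation}
Put $I(\s)=\int\nu$, which is small when $\s$ is large. We use the level $m=1/2$. The set $\{\mu<3/4\}$ has area at most $4I$. By \eqref{bogsphere} and Lemma \ref{lemdiscs}, every field with:
\begin{equation}
I<2\a,
\qquad
E<4\pi+\a^2,
\label{regime}
\end{equation}
is therefore $\e(\a)$-concentrated, where $\e(\a)\to0$ as $\a\to0$.

\begin{prop}\label{propbarrier}
Let $q=0$. There is no sequence of vector fields $\s_k$ such that, writing $I_k=I(\s_k)$:
$$
I_k\to0,
\qquad
E(\s_k)<4\pi+I_k^{\,2},
\qquad
\Pi(\s_k)=2x_0.
$$
\end{prop}

\begin{proof}
Suppose there is. Then $\hat E(\s_k)\leqs CI_k$ by \eqref{bogsphere}, and $\s_k$ is $\e_k$-concentrated with $\e_k\to0$. For small $\rho>0$ let $U_\rho$ be the complement of the closed disc of radius $\rho$ about $x_0$. By Lemma \ref{lemvort} the vorticities $\Omega_k$ converge to $4\pi\delta_{x_0}$, and their negative parts tend to zero. Hence for each $\rho$:
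\begin{equation}
\textstyle\int_{U_\rho}|\Omega_k|\to0.
\label{novort}
\end{equation}

\medskip\noindent
{\bf Step 1.}\;
We show that for each small $\rho_0>0$ and all large $k$:
\begin{equation}
\textstyle\int_{U_{\rho_0}}e(\s_k)\leqs C\rho_0^{-2}I_k.
\label{cacc}
\end{equation}
Call $\rho\in[\rho_0/2,\rho_0]$ {\sl good\/} if $\mu>1/2$ on $\partial U_\rho$. For large $k$ the good radii have measure at least $\rho_0/4$, by concentration. For each of them $\int_{U_\rho}\Omega_k$ is a multiple of $2\pi$, hence zero by \eqref{novort}. That is, $\int_{\partial U_\rho}\w+\int_{U_\rho}K=0$. Subtracting this from the integral of \eqref{boglocal} yields:
$$
\int_{U_\rho}(e-\hat e)=-\int_{\partial U_\rho}\nu\w-\int_{U_\rho}K\nu.
$$
Choose $C_0$ so that $\hat E+\int|K|\nu\leqs C_0I_k$, and put:
$$
y(\rho)=\textstyle\int_{U_\rho}e-C_0I_k,
\qquad
j(\rho)=\int_{\partial U_\rho}\nu.
$$
The function $y$ is non-increasing. If $y(\rho_0)\leqs0$ then \eqref{cacc} holds, so assume $y>0$ on $[\rho_0/2,\rho_0]$. On a good circle $\nu|\w|^2\leqs3e$, so the Cauchy-Schwarz inequality gives $y^2\leqs-3jy'$. Integrating over the good radii, and using $\int j\,d\rho\leqs I_k$:
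$$
\frac{1}{y(\rho_0)}\geqs\int_{\rm good}\frac{d\rho}{3j}\geqs\frac{(\rho_0/4)^2}{3I_k}.
$$
This proves \eqref{cacc}.

\medskip\noindent
{\bf Step 2.}\;
We extract a limiting spinor. Let $S$ be the Hermitian line bundle with connection such that $S^2=L^{-1}$. It has degree $-1$ and curvature $-K/2$. Choose $\rho_k\to0$ so slowly that $\int_{U_{\rho_k}}|\Omega_k|<2\pi$. Every smooth Jordan curve in the planar open set $U_{\rho_k}\cap\{\mu>1/2\}$ bounds a domain in $U_{\rho_k}$, on which $\s_k$ must have index zero. Hence on that open set there is a unit section $w_k$ of $S$ with $w_k^2=u^{-1}$, and $\nabla w_k=-\frac i2\w w_k$.

Let $\b(r)$ be a smooth function with $\b=0$ for $r\leqs2$ and $\b=r^{-1/2}$ for $r\geqs3$. Since $\mu>1/2$ when $r\geqs2$, the following is a smooth section of $S$ over $U_{\rho_k}$:
$$
v_k=I_k^{-1/2}\b(r)\,w_k.
$$
We have the pointwise bounds:
$$
I_k|v_k|^2\leqs C\nu,
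\qquad
I_k|\nabla v_k|^2\leqs Ce,
\qquad
|d\sqrt\nu|^2\leqs e.
$$
By \eqref{cacc}, both $v_k$ and $\sqrt{\nu/I_k}$ are locally bounded in $W^{1,2}$ on $M\setminus\{x_0\}$. Pass to a subsequence so that, locally on this set, $v_k\to v$ weakly in $W^{1,2}$ and strongly in $L^2$.

Let $\bar\partial$ be the $(0,1)$-part of $\nabla$. Where $r\geqs3$ we have $\nabla v_k=-\frac12(d\ell+i\w)v_k$, and so:
$$
I_k|\bar\partial v_k|^2=\frac{|\w-*d\ell|^2}{8r}=\frac{\hat e}{4rf^2}.
$$
The complement of $A_k=\{r\geqs I_k^{-1/2}\}$ has area $O(I_k^{1/2})$, and uniformly on $A_k\cap U_{\rho_k}$:
$$
\nu/I_k=(1+o(1))|v_k|^2,
\qquad
\hat e/I_k=(4+o(1))|\bar\partial v_k|^2.
$$
Since $\nu/I_k$ is locally bounded in $L^2$, it converges locally in $L^1$ to $|v|^2$ away from $x_0$. The probability measures $\nu\,dA/I_k$ therefore converge on $M$ to:
$$
|v|^2dA+\theta\,\delta_{x_0},
\qquad
\theta=1-\textstyle\int|v|^2\geqs0.
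$$
Moreover the product of $\bar\partial v_k$ with the indicator function of $A_k$ converges to $\bar\partial v$, weakly in $L^2$ on each $U_\rho$. Dividing \eqref{bogsphere} by $I_k$ and using lower semicontinuity, we obtain:
\begin{equation}
4\int_{M\setminus\{x_0\}}|\bar\partial v|^2-\int_MK|v|^2+\theta\,|K(x_0)|\leqs0.
\label{limitineq}
\end{equation}

\medskip\noindent
{\bf Step 3.}\;
In particular $v$ and $\bar\partial v$ are square-integrable on $M\setminus\{x_0\}$. The distribution $\bar\partial v$ on $M$ differs from this $L^2$-section by an element of $W^{-1,2}$ supported at $x_0$, which in two dimensions must vanish. By ellipticity $v\in W^{1,2}$ on all of $M$. The Weitzenb\"ock formula for $S$ is:
$$
\int_M|\nabla v|^2=2\int_M|\bar\partial v|^2-\frac12\int_MK|v|^2.
$$
So \eqref{limitineq} says that $2\int|\nabla v|^2+\theta\,|K(x_0)|\leqs0$. Thus $\theta=0$, and $v$ is a parallel section with $\int|v|^2=1$. This is impossible, because $S$ has non-zero degree.
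\end{proof}

\begin{theorem}\label{thmsphere}
Let $M$ be a Riemannian $2$-sphere whose curvature is negative at some point. Then for all sufficiently small $q>0$ there is a $(3/2,q)$-harmonic vector field on $M$ with energy greater than $4\pi$.
\end{theorem}

\begin{proof}
First take $q=0$. As $R\to\infty$ we have $I(R\xi)\to0$ uniformly for $\xi\in\partial B$, by Dini's theorem. Since $\hat E(R\xi)=0$, also $E(R\xi)\to4\pi$ uniformly. For each small $\a>0$ choose $R=R(\a)$ so that on $\partial B$:
$$
I(R\xi)\leqs\a,
\qquad
E_{3/2,0}(R\xi)<4\pi+\a^2.
$$
Suppose some family with these boundary values has $E_{3/2,0}<4\pi+\a^2$ throughout. In view of \eqref{regime}, Proposition \ref{proplink} applies with $\varphi=-I$, and yields a member with $\a<I<2\a$ and $\Pi=2x_0$. By Proposition \ref{propbarrier} this cannot happen for arbitrarily small $\a$. Fix an $\a$ for which it does not happen, and put $c=4\pi+\a^2$.

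By compactness $E_{3/2,q}(R\xi)<c$ on $\partial B$ for all small $q>0$. Since $E_{3/2,q}\geqs E_{3/2,0}$, every family with these boundary values contains a field with $E_{3/2,q}\geqs c$. Now apply Proposition \ref{propminimax}.
\end{proof}

Combining Proposition \ref{propnon} and the remark on tori that precedes it with Theorems \ref{thmgenus} and \ref{thmsphere}, we arrive at the classification.

\begin{theorem}\label{thmclass}
For a closed connected oriented Riemannian surface $M$ the following are equivalent.
\begin{enumerate}
\item $M$ has a non-trivial harmonic vector field.
\item $M$ has a non-trivial $(3/2,q)$-harmonic vector field for all small $q>0$.
\item $M$ is not a sphere with $K\geqs0$ everywhere.
\end{enumerate}
\end{theorem}

By the Gauss-Bonnet theorem, (3) says that $M$ is either flat or somewhere negatively curved. The failure to find examples on the round $2$-sphere in \cite{BLW2,BLW3} is thus explained by its curvature: an arbitrarily small region of negative curvature is enough to produce one.

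\section{Fields in Higher Dimensions}\label{sechigh}

Let $M$ now have dimension $n\geqs3$; it need not be orientable. Eells and Ferreira \cite{EF} showed that in these dimensions every homotopy class of maps into a closed manifold contains a map that is harmonic after a conformal change of the domain metric. Their argument treats the conformal factor as a weight. That is not possible here, because the factor also alters the connection in $TM$. Instead we exploit this change of connection, using oscillations of the type introduced by Nash \cite{Nash}.

Let $\tilde g=e^{2\psi}g$. Under the bundle isometry $\s\mapsto\tilde\s=e^{-\psi}\s$, the Levi-Civita connection of $\tilde g$ corresponds to $\nabla+A$, where:
$$
A_X\s=d\psi(\s)X-\<X,\s\>\nabla\psi.
$$
Summing over an orthonormal frame $\{E_i\}$, one finds:
$$
A_{\nabla\psi}=0,
\qquad
(\nabla_{E_i}A)_{E_i}=0,
\qquad
-A_{E_i}A_{E_i}=W(\nabla\psi\otimes d\psi).
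$$
The second identity is the symmetry of the Hessian of $\psi$. In the third, $W$ is the following automorphism of the space of symmetric endomorphisms:
$$
W(P)=(\trace P)\id+(n-2)P.
$$
Consequently, with $W=W(\nabla\psi\otimes d\psi)$:
\begin{align*}
e^{3\psi}\,\tilde\nabla^*\tilde\nabla\tilde\s
&=\nabla^*\nabla\s-2A_{E_i}\nabla_{E_i}\s-(n-2)\nabla_{\nabla\psi}\s+W\s, \\
e^{2\psi}\,|\tilde\nabla\tilde\s|_{\tilde g}^2
&=|\nabla\s|^2+2\<A_{E_i}\s,\nabla_{E_i}\s\>+\<W\s,\s\>, \\
e^{2\psi}\,\tilde\Delta F&=\Delta F-(n-2)\<d\psi,dF\>.
\end{align*}
Substitution in \eqref{tension} shows that $\tilde\s$ is $(3/2,q)$-harmonic for $\tilde g$ if and only if:
\begin{equation}
\tau_{3/2,q}(\s)+\mathscr L(\s,\nabla\s)\,d\psi+\BB(\s)(\nabla\psi\otimes d\psi)=0.
\label{confeqn}
\end{equation}
Here $\mathscr L$ is smooth and acts linearly on $d\psi$, and:
$$
\BB(\s)P=(1+|\s|^2)\,W(P)\s-\tfrac32\<W(P)\s,\s\>\s.
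$$
If $\s=ru$ and $W(P)u=cu+w$ with $w\perp u$, then:
\begin{equation}
\BB(\s)P=r(1-r^2/2)\,c\,u+r(1+r^2)\,w.
\label{bpolar}
\end{equation}
So $\BB(\s)$ is surjective wherever $r\neq0,\sqrt2$.

When $\psi$ oscillates, $d\psi$ averages to zero while $\nabla\psi\otimes d\psi$ averages to a positive tensor. We first solve the averaged equation.

\begin{lemma}\label{lemavg}
For all sufficiently large $q$ there exist a smooth vector field $\s_0$ and a bounded field $P_0$ of symmetric endomorphisms, smooth away from the zeros of $\s_0$, such that:
\begin{equation}
\tau_{3/2,q}(\s_0)+\BB(\s_0)P_0=0.
\label{avg}
\end{equation}
The field $\s_0$ has non-constant length, different from $\sqrt2$ almost everywhere, and exactly $|\chi(M)|$ zeros, all non-degenerate. Furthermore $|P_0-t\id|\leqs C$ for a function $t\geqs q/C$, where $C$ is independent of $q$.
\end{lemma}

\begin{proof}
Choose $|\chi(M)|$ points $x_j$, and let $\rho$ be the distance from this set. By Hopf's theorem there is a smooth unit field $u$ on its complement which near $x_j$ equals $O_jx/|x|$, in normal coordinates and a radially parallel frame. Here $O_j$ is an orthogonal matrix whose determinant has the sign of $\chi(M)$. Choose $\lambda>0$ outside the spectrum of $\Delta$, and let $G$ solve $\Delta G-\lambda G=\sum\delta_{x_j}$. Then $G\to+\infty$ at each $x_j$. If $\chi(M)=0$, let $G$ instead be an eigenfunction with eigenvalue $\lambda>0$, and put $\rho=\infty$. In both cases the nodal set of $G$ has measure zero, by unique continuation.

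Let $s_0$ be the value of $s$ at $r=\sqrt2$, and put $\varphi_q(r)=1-s(r)/s_0$. As $q\to\infty$ this converges, smoothly on compact subsets of $(0,\infty)$, to:
$$
\varphi_\infty(r)=\frac{3^{1/4}-(1+r^2)^{1/4}}{3^{1/4}-1}.
$$
Each of these functions is a decreasing diffeomorphism from $(0,\infty)$ to $(-\infty,1)$. Take $\rho_0<1$ so small that $\{\rho\leqs\rho_0\}$ consists of disjoint normal balls on which $u$ has the above form, and on which:
$$
G>0,
\qquad
\varphi_\infty(\rho)>\tfrac12,
\qquad
\Delta(\varphi_\infty(\rho))>0,
\qquad
\tfrac32\rho^2+(1+\rho^2)\Delta(\rho^2/2)\leqs-1.
$$
Multiply $G$ by a positive constant so that $G<1/4$ for $\rho\geqs\rho_0/2$. Then choose $\rho_1<\rho_0/4$ so that $G>2$ for $\rho\leqs2\rho_1$. Let $h$ be a smooth convex function with $h(y)=|y|$ for $|y|\geqs1/8$. Put $\phi=G$ on $\{\rho\geqs\rho_0\}$, and on $\{0<\rho\leqs\rho_0\}$ take the smoothed minimum:
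$$
\phi=\tfrac12\bigl(G+\varphi_q(\rho)-h(G-\varphi_q(\rho))\bigr).
$$
For large $q$ the two definitions fit together smoothly, and $\phi=\varphi_q(\rho)$ for $\rho\leqs2\rho_1$. On $\{\rho_1\leqs\rho\leqs\rho_0\}$ we have $0<\phi\leqs\varphi_q(\rho_1)$, and by the convexity of $h$:
$$
\Delta\phi\geqs\min\{\lambda G,\,\Delta(\varphi_q(\rho))\}\geqs1/C.
$$
Thus $\Delta\phi=U\phi$ on $\{\rho\geqs\rho_1\}$, for a smooth function $U\geqs1/C$.

Define $\s_0=ru$ by $\varphi_q(r)=\phi$. Near $x_j$ we have $\s_0=O_jx$, so $\s_0$ is smooth with non-degenerate zeros. Also $r=\sqrt2$ only on the nodal set of $G$. By \eqref{bpolar}, equation \eqref{avg} holds if:
$$
W(P_0)=c\id+u\otimes w^\flat+w\otimes u^\flat,
\qquad
c=-\frac{\<\tau,u\>}{r(1-r^2/2)},
\qquad
w=-\frac{\tau^\perp}{r(1+r^2)},
$$
where $\tau=\tau_{3/2,q}(\s_0)$ and $\tau^\perp$ is its component orthogonal to $u$. Since $W(\id)=(2n-2)\id$, it remains to show that $|w|\leqs C$, and that $c$ is bounded, smooth away from the $x_j$, and at least $q/C$. Note from \eqref{tension} that $\tau^\perp=\tau_{3/2,0}(\s_0)^\perp$.

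On $\{\rho\leqs2\rho_1\}$ the field $\s_0=O_jx$ is independent of $q$, and $\nabla^*\nabla\s_0$ vanishes at $x_j$. Hence $\tau_{3/2,0}(\s_0)=O(\rho)$. Since $F=\rho^2/2$, the required bounds follow from \eqref{tension} and the last condition on $\rho_0$.

On $\{\rho\geqs\rho_1\}$ the function $r$ stays in a fixed compact subset of $(0,\infty)$ and converges smoothly as $q\to\infty$, so $|w|\leqs C$. Moreover $\Delta s=U(s-s_0)$, so by \eqref{radial}:
$$
c=\frac{(1+r^2)^{5/2}\,U\sqrt a}{r}\cdot\frac{s_0-s}{1-r^2/2}-|\nabla u|^2.
$$
The quotient $(s_0-s)/(\sqrt2-r)$ is smooth in $r$, and is a mean value of $\sqrt a$, which is at least $\sqrt q/C$ on the relevant interval. So $c$ is smooth, and $c\geqs q/C$ for large $q$.
\end{proof}

\begin{theorem}\label{thmhigh}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geqs3$. For every sufficiently large $q$ there is a sequence of smooth functions $\psi_k$, tending to zero in $C^{0,\a}$ for all $\a<1$, such that each $(M,e^{2\psi_k}g)$ has a $(3/2,q)$-harmonic vector field of non-constant length with exactly $|\chi(M)|$ zeros, all non-degenerate.
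\end{theorem}

\begin{proof}
At any point there are covectors whose squares form a basis of the symmetric $2$-tensors, in which $g$ has positive coefficients. A partition of unity therefore provides finitely many smooth functions $\theta_l$ and $\zeta_l$, and smooth fields of linear forms $\lambda_l$, such that every symmetric endomorphism $P$ satisfies:
\begin{equation}
P=\textstyle\sum_l\zeta_l^2\,\lambda_l(P)\,\nabla\theta_l\otimes d\theta_l,
\label{nash}
\end{equation}
with $d\theta_l\neq0$ and $\lambda_l(\id)>0$ on the support of $\zeta_l$. After multiplying the $\theta_l$ by constants, and adjusting the $\lambda_l$, we may assume that the ranges of the $|d\theta_l|$ on these supports are disjoint. Fix $q$ so large that Lemma \ref{lemavg} applies, with $\lambda_l(P_0)\geqs1$ on the support of $\zeta_l$.

Since $\Delta F=\<\nabla^*\nabla\s,\s\>-|\nabla\s|^2$, the second order part of \eqref{tension} is the image of $\nabla^*\nabla\s$ under the invertible endomorphism $(1+|\s|^2)(\id+q\,\s\otimes\s^\flat)$. So \eqref{confeqn} takes the form:
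$$
\nabla^*\nabla\s+\s=\NN(\s,\nabla\s;\,d\psi,\nabla\psi\otimes d\psi),
$$
where $\NN$ is smooth, and affine in its last two arguments. Let $X$ be the Banach space of $C^{1,1/2}$ vector fields. The operator $\GG=(\nabla^*\nabla+1)^{-1}$ is compact from $L^{2n+1}$ to $X$. For a bounded $1$-form $\b$ and a bounded symmetric field $P$ put:
$$
\FF(\s;\b,P)=\s-\GG\NN(\s,\nabla\s;\b,P).
$$
Then $\FF(\s_0;0,P_0)=0$, by \eqref{avg}.

The derivative of $\FF$ with respect to $\s$ at this point has the form $\id-\GG\NN'$, so it is Fredholm and its cokernel is spanned by $\GG(L^{2n+1})$. By \eqref{bpolar}, smooth variations of $P$ change $\NN$ by an arbitrary smooth vector field supported in $\{|\s_0|\neq0,\sqrt2\}$, and such fields are dense in $L^{2n+1}$. We can therefore choose smooth symmetric fields $Q_1,\dots,Q_m$ such that, writing $P_b=P_0+\sum b_jQ_j$ for $b\in\R^m$, the $C^1$ map:
$$
\FF_\infty(\s,b)=\FF(\s;0,P_b)
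$$
has surjective derivative at $(\s_0,0)$. Let $T\colon X\to X\times\R^m$ be a bounded right inverse of this derivative. The first component of $T$ differs from the identity by a compact operator.

For small $b$ define:
$$
\psi_{k,b}=k^{-1}\eta_k\textstyle\sum_l\zeta_l\sqrt{2\lambda_l(P_b)}\,\sin(k\theta_l).
$$
Here $\eta_k\colon M\to[0,1]$ is smooth and vanishes near the zeros of $\s_0$. It tends to $1$ elsewhere, so slowly that the amplitudes $\eta_k\zeta_l\sqrt{2\lambda_l(P_b)}$ have gradient $o(k)$, uniformly in $b$. Then $\psi_{k,b}$ is smooth, tends to zero uniformly, and has uniformly bounded gradient. The functions $\theta_l$, and $\theta_l\pm\theta_j$ for $j\neq l$, have no critical points on the relevant supports. So if $b_k\to b$, the Riemann-Lebesgue lemma and \eqref{nash} give the weak limits:
$$
d\psi_{k,b_k}\rightharpoonup0,
\qquad
\nabla\psi_{k,b_k}\otimes d\psi_{k,b_k}\rightharpoonup P_b.
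$$
Since $\GG$ is compact, and bounded subsets of $X$ are precompact in $C^1$, it follows that:
$$
\FF_k(\s,b)=\FF(\s;\,d\psi_{k,b},\nabla\psi_{k,b}\otimes d\psi_{k,b})
$$
converges to $\FF_\infty$ in $X$, uniformly on a ball about $(\s_0,0)$.

Now consider the continuous compact maps:
$$
z\mapsto z-\FF_k\bigl((\s_0,0)+Tz\bigr),
$$
on a closed ball of small radius $\delta$ in $X$. When $k=\infty$ the map vanishes at $0$, together with its derivative, so its image lies in the ball of radius $\delta/2$. For all large $k$ the map therefore sends the ball into itself, and has a fixed point by Schauder's theorem. This gives a solution $\s$ of \eqref{confeqn} with $\psi=\psi_{k,b}$ for some small $b$, and $\s$ is smooth by elliptic regularity. If $\delta$ is small enough then $\s$ is so close to $\s_0$ in $C^1$ that it too has non-constant length and exactly $|\chi(M)|$ zeros, all non-degenerate. Finally $\psi_{k,b}\to0$ in $C^{0,\a}$, by interpolation.
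\end{proof}

By the Poincar\'e-Hopf theorem, $|\chi(M)|$ is the least possible number of non-degenerate zeros. Theorem \ref{thmhigh} shows that for $n\geqs3$ neither the topology of $M$ nor its conformal structure can obstruct the existence of harmonic vector fields. Our arguments do not decide whether the conformal change can be dispensed with in these dimensions, and we have not treated non-orientable surfaces.

\begin{thebibliography}{99}

\bibitem{BC}
A. Bahri and J.-M. Coron, {\it On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. {\bf 41} (1988), 253--294.

\bibitem{BLT}
M. Benyounes, E. Loubeau and L. Todjihounde, {\it Harmonic maps and Kaluza-Klein metrics on spheres}, arXiv:0809.2725.

\bibitem{BLW1}
M. Benyounes, E. Loubeau and C. M. Wood, {\it Harmonic sections of Riemannian vector bundles, and metrics of Cheeger-Gromoll type}, Differential Geom. Appl. {\bf 25} (2007), 322--334; arXiv:math/0602049.

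\bibitem{BLW2}
M. Benyounes, E. Loubeau and C. M. Wood, {\it Harmonic maps and sections on spheres}, arXiv:math/0703060.

\bibitem{BLW3}
M. Benyounes, E. Loubeau and C. M. Wood, {\it Harmonic vector fields on space forms}, arXiv:1301.6075.

\bibitem{EF}
J. Eells and M. J. Ferreira, {\it On representing homotopy classes by harmonic maps}, Bull. London Math. Soc. {\bf 23} (1991), 160--162.

\bibitem{FW}
R. M. Friswell and C. M. Wood, {\it Harmonic vector fields on pseudo-Riemannian manifolds}, arXiv:1501.01622.

\bibitem{IJ}
R. Ignat and R. L. Jerrard, {\it Renormalized energy between vortices in some Ginzburg-Landau models on 2-dimensional Riemannian manifolds}, arXiv:1910.02921.

\bibitem{JS}
R. L. Jerrard and H. M. Soner, {\it The Jacobian and the Ginzburg-Landau energy}, Calc. Var. Partial Differential Equations {\bf 14} (2002), 151--191.

\bibitem{LS}
E. Loubeau and H. N. S\'a Earp, {\it Harmonic flow of geometric structures}, arXiv:1907.06072.

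\bibitem{Mac}
I. G. Macdonald, {\it Symmetric products of an algebraic curve}, Topology {\bf 1} (1962), 319--343.

\bibitem{Nash}
J. Nash, {\it $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954), 383--396.

\bibitem{Sch}
B. J. Schroers, {\it Bogomol'nyi solitons in a gauged $O(3)$ sigma model}, Phys. Lett. B {\bf 356} (1995), 291--296.

\bibitem{Str}
M. Struwe, {\it On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. {\bf 60} (1985), 558--581.

\bibitem{Wie}
G. Wiegmink, {\it Total bending of vector fields on Riemannian manifolds}, Math. Ann. {\bf 303} (1995), 325--344.

\bibitem{Wood}
C. M. Wood, {\it An existence theorem for harmonic sections}, Manuscripta Math. {\bf 68} (1990), 69--75.

\end{thebibliography}

\end{document}
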